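\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Reg}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\title{\bfseries An inverse moving point source problem in unknown acoustic media: recovery of the source and the sound speed}
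\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We study the recovery of moving point sources from one passive recording when the acoustic medium is also unknown. No smallness, convexity or non-trapping condition is imposed on the medium. First, whole-boundary measurements determine every finite family of sources that does not retrace its path, whatever the bounded measurable sound speed. This is false for a source at rest. Second, for generic persistent sources confined to an unknown curve, one boundary recording determines both the sources and the sound speed in all of space, provided that the curve lies in the zero set of no nonzero harmonic polynomial. Third, for every smooth medium, the waveforms of one generic subsonic source of nonnegative intensity at only four receivers determine the sound speed throughout the region in which the source roams. The genericity condition is explicit and independent of the medium, and it is not imposed on competing sources.
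\end{abstract}

\noindent\textit{Keywords:} moving point sources, unknown medium, passive imaging, simultaneous recovery, uniqueness.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} Primary 35R30; Secondary 35L05, 35P25.

\section{Introduction}

In the inverse moving point source problem, one infers the path of an emitter and its signal from the sound that it radiates. In applications such as underwater tracking, the sound speed is rarely known accurately, and it has long been estimated together with the source position \cite{CK}. This paper asks whether a single recording contains enough information to do so.

For a homogeneous medium, reconstruction, uniqueness and stability results were obtained in \cite{NIO,Ohe,HKZ,AET}. Qiu, Xu and Zhao \cite{QXZ} recently treated smooth inhomogeneous media. They proved that the pressure on the whole boundary determines the source. They also proved Lipschitz stability from four receivers when each receiver sees a single wavefront, a rank condition holds, and the endpoints of the trajectory are given. All of these results take the medium as known.

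The passive problem with an unknown medium has mainly been studied for sources that do not move. A sound speed and an initial state are determined under structural assumptions, such as harmonicity, monotonicity or a piecewise constant form \cite{LU,KM,KU,KL}. Moradifam \cite{Mor} locates finitely many instantaneous point sources without knowing the speed. The medium itself is determined by impulsive events that fill the unknown region and are recorded on an open set \cite{LS,ISTU}, and, if it is non-trapping, by a space-time white noise \cite{HLOS}. For controlled sources, Kokurin \cite{Kok} proved uniqueness with source points on a ray outside the inhomogeneity. To our knowledge, no uniqueness theorem is available for an unknown moving source in an unknown inhomogeneous medium.

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$ and connected exterior $E=\R^3\setminus\overline\Omega$, and let $D\subset\Omega$ be compact. As in \cite{QXZ}, the pressure solves
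\begin{equation}
 Pu:=n(x)\partial_t^2u-\Delta u=F\quad\text{in }\R^3\times\R,\qquad u=0\quad\text{for }t<0.
 \label{eq:wave}
\end{equation}
By a \emph{medium} we mean a real coefficient with
\begin{equation}
 n=1+q\in L^\infty(\R^3),\qquad \operatorname*{ess\,inf}n>0,\qquad \supp q\Subset\Omega .
 \label{eq:medium}
\end{equation}
A \emph{source with $N$ components} has the form
\begin{equation}
 F=\sum_{l=1}^N\lambda_l(t)\delta_{a_l(t)}(x),\qquad a_l:[0,\infty)\to D\text{ Lipschitz},\qquad \lambda_l\in L^\infty((0,\infty);\R).
 \label{eq:source}
\end{equation}
For $t<0$ we set $\lambda_l=0$ and $a_l=a_l(0)$. A \emph{route} is a finite union of compact Lipschitz curves in $D$. It has measure zero and a connected complement \cite[Lemma 2.2]{QXZ}.

Let $\G(x,y,k)$ be the outgoing Green function of $-\Delta-k^2n$, and $G(x,y,t)$ the causal Green function of $P$. The waveform recorded at $x\notin D$ is the causal distribution $u(x,\cdot)$ with Fourier--Laplace transform
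\begin{equation}
 \widehat u(x,k)=\sum_l\int\lambda_l(s)e^{iks}\G(x,a_l(s),k)\dd s,\qquad \im k>0.
 \label{eq:data}
\end{equation}
Waveforms are observed for all time. When two configurations $(n_j,F_j)$ are compared, the index $j=1,2$ is attached to all associated objects.

To recover the medium, we need a source whose behaviour is sufficiently varied.

\begin{definition}\label{def:explore}
The source \eqref{eq:source} \emph{explores} a set $K\subset D$ if there is $\kappa>0$ with the following property. For all $y_1,\dots,y_N\in K$ and all compactly supported measurable $\varphi_1,\dots,\varphi_N:\R\to[0,\kappa]$, there are times $t_m\to\infty$ such that, for each $l$,
\begin{equation}
 a_l(t_m+\cdot)\to y_l\ \text{ locally uniformly},\qquad
 \lambda_l(t_m+\cdot)\to\varphi_l\ \text{ weakly* in }L^\infty(\R).
 \label{eq:explore}
\end{equation}
\end{definition}

Thus the source occasionally almost stops near each point of $K$ and emits a short signal between two quiet periods. The observer is not told when or where this happens, or what was emitted. The condition does not involve the medium. It holds almost surely for a simple random motion with a random signal, and for a residual set of sources (Proposition~\ref{prop:generic}).

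We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:source}: boundary data determine sources of finite duration that do not retrace their path, with no knowledge of $n$.
\item Theorem~\ref{thm:boundary}: if sources on a route explore a set on which no nonzero harmonic polynomial vanishes, then one boundary recording determines $F$, and determines $n$ everywhere. An arbitrarily short arc of a helix is such a set, even if it is buried inside the inhomogeneity.
\item Theorem~\ref{thm:four}: if one source explores an open set, then four waveforms determine a smooth $n$ in that set. Caustics, multiple arrivals and trapped rays are allowed.
\end{itemize}

Several ideas come from earlier work. Low-frequency expansions are used for passive problems in \cite{LU,KM,KU,KL,Mor}, and the first step of Theorem~\ref{thm:source} is the analogue for curves of the argument in \cite{Mor}. That one source can encode many experiments is the principle of \cite{HLO,FK}, where the source is designed by the observer. Zero sets of harmonic polynomials appear in the theory of spherical means \cite{AQ}. Cross relations between channels are standard in blind deconvolution \cite{XLTK}, distance differences are used in \cite{LS}, and the recovery of coefficients from ratios of solutions is due to Bal and Uhlmann \cite{BU}. The main new steps are a uniqueness theorem for Green functions known up to an unknown filter on a thin set of poles (Proposition~\ref{prop:thin}), and two arguments which force an arbitrary competing source to stop whenever the true one does.

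Sections~\ref{sec:boundary} and~\ref{sec:four} treat whole-boundary and four-point measurements, respectively. Section~\ref{sec:rec} records the resulting reconstruction formulas and the questions left open. Appendix~\ref{app:green} collects the properties of the Green function, and Appendix~\ref{app:generic} shows that exploring sources are generic.

\section{Unknown medium: whole boundary measurements}\label{sec:boundary}

In this section the media satisfy only \eqref{eq:medium}. The intensities may change sign and the sources may be supersonic.

We call $F$ \emph{non-retracing} if the map $(l,t)\mapsto a_l(t)$ is injective on $\{(l,t):\lambda_l(t)\ne0\}$ after a null set of times is removed. Isolated crossings and self-intersections are allowed.

\begin{theorem}\label{thm:source}
Let $n_1,n_2$ be arbitrary media, and let $F_1,F_2$ be non-retracing sources, with any numbers of components, that vanish for large $t$. If $u_1(x,\cdot)=u_2(x,\cdot)$ for all $x\in\Gamma$, then $F_1=F_2$.
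\end{theorem}

We call a set $K\subset D$ \emph{determining} if no nonzero harmonic polynomial vanishes on it. For example, every arc of a helix $(\rho\cos s,\rho\sin s,cs)$ with $\rho c\ne0$ is determining. Indeed, a polynomial that vanishes on the arc vanishes on the whole helix, hence on the cylinder containing it. If the polynomial is harmonic, its leading coefficient in $y_3$ is a harmonic function of $(y_1,y_2)$ vanishing on a circle, and so it is zero.

\begin{theorem}\label{thm:boundary}
Let $n_1,n_2$ be arbitrary media. Let $F_1,F_2$ be sources with $N$ components, each confined to some route. Suppose that $F_1$ explores a determining set. If $u_1(x,\cdot)=u_2(x,\cdot)$ for all $x\in\Gamma$, then
\[
 n_1=n_2\quad\text{a.e. in }\R^3,\qquad F_1=F_2 .
\]
\end{theorem}

The two routes are not assumed to be related. We first prove Theorem~\ref{thm:source}. It rests on the fact that the first two terms in
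\begin{equation}
 \G(x,y,k)=\frac1{4\pi|x-y|}+\frac{ik}{4\pi}+O(k^2)
 \label{eq:low}
\end{equation}
do not depend on the medium; see Lemma~\ref{lem:green}.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Set $\nu_j^0=\int F_j\dd t$ and $\nu_j^1=\int tF_j\dd t$. These four finite measures are carried by one route $\mathcal K$. With $\mathcal N$ denoting the Newtonian potential, \eqref{eq:data} and \eqref{eq:low} give
\begin{equation}
 \widehat u_j(x,k)=\mathcal N\nu_j^0(x)+ik\Big(\mathcal N\nu_j^1(x)+\frac{\nu_j^0(\R^3)}{4\pi}\Big)+O(k^2).
 \label{eq:moments}
\end{equation}
Suppose that a finite measure $\nu$ on $\mathcal K$ has $\mathcal N\nu=0$ on $\Gamma$. Then $\mathcal N\nu$ vanishes in $E$ by the maximum principle, and in the connected set $\R^3\setminus\mathcal K$ by analyticity. As it is locally integrable and $\mathcal K$ is null, $\nu=-\Delta\mathcal N\nu=0$. Applying this twice to \eqref{eq:moments} gives $\nu_1^0=\nu_2^0$ and then $\nu_1^1=\nu_2^1$.

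An injective Borel map has a Borel inverse. Since $F_j$ is non-retracing, there is therefore a Borel function $\vartheta_j$ with $\vartheta_j(a_{j,l}(t))=t$ for almost every $t$ with $\lambda_{j,l}(t)\neq0$. Thus $F_j$ is the image of $\nu_j^0$ under $y\mapsto(y,\vartheta_j(y))$, and $\nu_j^1=\vartheta_j\nu_j^0$. Hence $\vartheta_1=\vartheta_2$ almost everywhere for $|\nu_1^0|$, and $F_1=F_2$.
\end{proof}

\begin{remark}\label{rem:rest}
Motion is necessary. Let $n_1$ be smooth and radial about $0\in D$, with $q_1=0$ for $r=|x|\geq R$ and $\overline B_R\subset\Omega$. Let $n_2=1$, and take $0\neq\lambda_2\in C_c^\infty(t_0,\infty)$ with $t_0$ large. Solve $n_1(r)v_{tt}=v_{rr}$ as a Cauchy problem in $r$, with $v=\lambda_2(t-r)/4\pi$ for $r\geq R$. Then $u_1=v/r$ solves \eqref{eq:wave} in the medium $n_1$ with source $\lambda_1\delta_0$, where $\lambda_1=4\pi v(0,\cdot)\in C_c^\infty(0,\infty)$. Outside $B_R$ it equals the field of $\lambda_2\delta_0$ in the medium $n_2$. Moreover,
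\[
 \widehat\lambda_1(k)=\widehat\lambda_2(k)\Big(1-k^2\int_0^Rq_1(r)\,r\dd r+O(k^3)\Big).
\]
So for a source at rest the data determine neither the signal nor the medium.
\end{remark}

The proof of Theorem~\ref{thm:boundary} uses one proposition and two lemmas. The proposition says that point sources on a determining set identify the medium, even when each emits an unknown signal.

\begin{proposition}\label{prop:thin}
Let $K\subset D$ be determining and $k_0>0$. Suppose that for each $y\in K$ and $k\in(-k_0,k_0)$ there is a number $h(y,k)$ with
\begin{equation}
 \G_1(x,y,k)=h(y,k)\,\G_2(x,y,k)\qquad\text{for all }x\in\Gamma.
 \label{eq:filter}
\end{equation}
Then $n_1=n_2$.
\end{proposition}

\begin{proof}
We decrease $k_0$ when necessary. By \eqref{eq:low}, $h(y,\cdot)$ extends to a holomorphic function without zeros in the disc $|k|<k_0$. For real $k$ we have $h(y,-k)=\overline{h(y,k)}$. Put
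\[
 \Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad T_{j,k}f=k^2\Phi_k*(q_jf).
\]
For $\omega\in S^2$ let $e_j(y,\omega,k)$ solve $(I-T_{j,k})e_j=e^{ik\omega\cdot y}$. The Neumann series shows that $e_j$ is holomorphic in $|k|<k_0$, that $e_j=1$ at $k=0$, and that
\begin{equation}
 |e_j(y,\omega,k)|\leq Ce^{|k||y|},\qquad y\in\R^3 .
 \label{eq:growth}
\end{equation}
For real $k\neq0$, uniqueness for the exterior Dirichlet problem extends \eqref{eq:filter} to $x\in E$. Since $4\pi Re^{-ikR}\G_j(-R\omega,y,k)\to e_j(y,\omega,k)$ as $R\to\infty$, we obtain
\begin{equation}
 e_1(y,\omega,k)=h(y,k)\,e_2(y,\omega,k),\qquad y\in K.
 \label{eq:far}
\end{equation}
By analyticity this holds in the whole disc.

\medskip\noindent\textit{Step 1: the phase of the filter.}
For real $k$ and $y\ne y'$, Green's formula on a large ball and the symmetry of $\G_j$ give
\[
 \frac{k}{16\pi^2}\int_{S^2}e_j(y,\omega,k)\overline{e_j(y',\omega,k)}\dd\omega=\im\G_j(y,y',k).
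\]
The integral is therefore real. For small $k$ it is close to $4\pi$, uniformly in $y,y'\in D$. By \eqref{eq:far}, $h(y,k)\overline{h(y',k)}$ is real for $y,y'\in K$. Hence the holomorphic function
\[
 c(k)=h(y,-k)/h(y,k)
\]
does not depend on $y\in K$.

\medskip\noindent\textit{Step 2: time reversal.}
Set $\widetilde e_j(y,\omega,k)=e_j(y,-\omega,-k)$, so that $(I-T_{j,-k})\widetilde e_j=e^{ik\omega\cdot y}$. The identity $\Phi_k(x)-\Phi_{-k}(x)=\frac{ik}{8\pi^2}\int_{S^2}e^{ik\eta\cdot x}\dd\eta$ gives
\[
 (I-T_{j,k})\widetilde e_j=e^{ik\omega\cdot y}-\int_{S^2}b_j(\omega,\eta,k)e^{ik\eta\cdot y}\dd\eta,\qquad
 b_j=\frac{ik^3}{8\pi^2}\int e^{-ik\eta\cdot z}q_j(z)\widetilde e_j(z,\omega,k)\dd z .
\]
Let $B_j(k)$ be the compact operator on $L^2(S^2)$ with the continuous kernel $b_j$. Inverting $I-T_{j,k}$ yields $\widetilde e_j(y,\cdot,k)=(I-B_j(k))e_j(y,\cdot,k)$. For $y\in K$ we also have $\widetilde e_1=h(y,-k)\widetilde e_2$ by \eqref{eq:far}. Consequently
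\begin{equation}
 M(k)e_2(y,\cdot,k)=0\quad(y\in K),\qquad M(k):=I-B_1(k)-c(k)\big(I-B_2(k)\big).
 \label{eq:M}
\end{equation}

\medskip\noindent\textit{Step 3: from $K$ to all of space.}
Fix $\omega$ and write
\[
 w(y,k)=\big[M(k)e_2(y,\cdot,k)\big](\omega)=\sum_{m\geq0}w_m(y)k^m,\qquad y\in\R^3 .
\]
This function is continuous in $y$, solves $(\Delta+k^2n_2)w=0$ in $\R^3$, and obeys a bound of the form \eqref{eq:growth}. Cauchy's estimate on the circle of radius $\min\{k_0/2,1/|y|\}$ gives $|w_m(y)|\leq C_m(1+|y|)^m$. Also $\Delta w_m=-n_2w_{m-2}$, with $w_{-1}=w_{-2}=0$. If $w\not\equiv0$, its first nonzero coefficient is thus harmonic in $\R^3$ and of polynomial growth. It is then a harmonic polynomial, and it vanishes on $K$ by \eqref{eq:M}. This is impossible, so $w\equiv0$.

Applying $I-T_{2,k}$ in the variable $y$, we find that $M(k)$ annihilates $\omega\mapsto e^{ik\omega\cdot y}$ for every $y\in\R^3$. For real $k\neq0$ these functions span a dense subspace of $L^2(S^2)$, so $M(k)=0$. Then $(1-c)I=B_1-cB_2$ is compact. This forces $c=1$ and $b_1=b_2$.

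For $k<0$, the kernel $b_j(\omega,\eta,k)$ is a fixed nonzero multiple of the far-field pattern of $n_j$ at wave number $|k|$, with incident direction $-\omega$ and observation direction $-\eta$. The far-field pattern for all pairs of directions at one wave number determines a coefficient in the class \eqref{eq:medium}, by the theorem of Nachman, Novikov and Ramm; see \cite{Nach} and \cite[Chapter 7]{Kirsch}. Hence $n_1=n_2$.
\end{proof}

We next pass to limits of time translates. In a trapping medium the field of the distant past may decay very slowly, so we take these limits against band-limited test functions.

An \emph{eternal source} is a finite sum $f=\sum_l\mu_l(s)\delta_{b_l(s)}$ with $\mu_l\in L^\infty(\R)$ and $b_l:\R\to D$ Lipschitz. For $\psi\in C_c^\infty(\R)$ put
\begin{equation}
 W_\psi(x,y,s)=\int_\R\psi(k)e^{iks}\G(x,y,k)\dd k,\qquad |W_\psi(x,y,s)|\leq \frac{C_\psi}{|x-y|\,(1+s^2)}.
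 \label{eq:W}
\end{equation}
The bound holds for $x,y$ in bounded sets, by Lemma~\ref{lem:green} and integration by parts. Define the spectrum $\Lambda f(x)\in\mathcal D'(\R)$ by
\[
 \langle\Lambda f(x),\psi\rangle=\sum_l\int_\R\mu_l(s)W_\psi(x,b_l(s),s)\dd s .
\]
The map $\Lambda$ is linear, and delaying $f$ by $r$ multiplies $\Lambda f$ by $e^{ikr}$. For a source at rest, $\Lambda(\mu\delta_y)(x)=\widehat\mu\,\G(x,y,\cdot)$. For a source \eqref{eq:source}, dominated convergence shows that $\Lambda F(x)$ is the boundary value of $\widehat u(x,\cdot)$ on the real axis.

\begin{lemma}\label{lem:limit}
Suppose that $u_1(x,\cdot)=u_2(x,\cdot)$ for $x$ in a set $X\subset\R^3\setminus D$, and that $F_1$ explores $K$. Let $f=\sum_l\varphi_l\delta_{y_l}$ be as in Definition~\ref{def:explore}. Then there is an eternal source $f'$ with $\Lambda_2f'=\Lambda_1f$ on $X$. It has as many components as $F_2$, and it inherits from $F_2$ any confinement to a route, sign condition or speed bound.
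\end{lemma}

\begin{proof}
For every $m$, the translates $F_1(t_m+\cdot)$ and $F_2(t_m+\cdot)$ have equal spectra on $X$ in their respective media. By the Arzel\`a--Ascoli and Banach--Alaoglu theorems, a subsequence of $F_2(t_m+\cdot)$ converges in the sense of \eqref{eq:explore} to an eternal source $f'$ with the stated properties. By \eqref{eq:W}, the functions $W_{j,\psi}(x,a_{j,l}(t_m+s),s)$ converge in $L^1(\dd s)$. We may therefore pass to the limit in both spectra.
\end{proof}

\begin{lemma}\label{lem:inj}
If an eternal source $f$ is confined to a route $\mathcal K$ and $\Lambda f=0$ on $E$, then $f=0$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(\R)$ and set $U(x,t)=\sum_l\int\mu_l(s)W_\psi(x,b_l(s),s-t)\dd s$. By \eqref{eq:W}, $U$ is bounded in $t$ with values in $L^2_\loc(\R^3)$. It vanishes for $x\in E$, and
\[
 PU=\int\check\psi(s-t)f(s)\dd s,\qquad \check\psi(s)=\int\psi(k)e^{iks}\dd k .
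\]
Since $U$ is band-limited, $\partial_t^2U$ is the convolution of $U$ in time with a Schwartz function. This convolution is bounded on $\mathcal H=L^2(\R,(1+t^2)^{-1}\dd t)$. Hence $U\in H^2_\loc(\R^3\setminus\mathcal K;\mathcal H)$ and $\|\Delta U(x)\|_{\mathcal H}\leq C\|U(x)\|_{\mathcal H}$ there. Unique continuation holds for this inequality, because the $L^2$ Carleman estimate for $\Delta$ can be summed over an orthonormal basis of $\mathcal H$. Thus $U=0$ off the null set $\mathcal K$, and so $PU=0$.

It follows that, for each $\chi\in C_c^\infty(\R^3)$, the bounded function $\sum_l\mu_l(s)\chi(b_l(s))$ annihilates every $\check\psi$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
For $\im k>0$, uniqueness for the exterior Dirichlet problem gives $\widehat u_1=\widehat u_2$ on $\overline E$. Let $K$ be the determining set explored by $F_1$. By Lemmas~\ref{lem:limit} and~\ref{lem:inj}, each $f$ as in Definition~\ref{def:explore} has a unique counterpart $\Theta f$ on the route of $F_2$ with $\Lambda_2\Theta f=\Lambda_1f$ on $\overline E$. By uniqueness, $\Theta$ respects linear combinations and time translations. By Lemma~\ref{lem:limit}, $\Theta f$ has at most $N$ atoms at almost every time. We show that these properties force $\Theta f$ to be at rest.

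Fix a nonzero compactly supported $\varphi$ with $0\leq\varphi\leq\kappa/(N+1)$. For $y\in K$ let $f_y=\Theta(\varphi\delta_y)$, and let $S_y\subset\R^3$ be the support of the measure $\int|f_y(s)|\dd s$.

\medskip\noindent\textit{Step 1: $S_{y_1}\cup\dots\cup S_{y_N}$ has at most $N$ points, for any $y_1,\dots,y_N\in K$.}
Suppose not. Then there are disjoint balls $U_0,\dots,U_N$ and points $z_0,\dots,z_N\in\{y_1,\dots,y_N\}$ such that each set $A_i=\{s:f_{z_i}(s)|_{U_i}\neq0\}$ has positive measure. Aligning density points, choose $r_i$ so that $A=\bigcap_i(A_i+r_i)$ has positive measure. For $c\in(0,1)^{N+1}$,
\[
 \sum_{i=0}^Nc_if_{z_i}(\cdot-r_i)=\Theta\Big(\sum_{i=0}^Nc_i\varphi(\cdot-r_i)\delta_{z_i}\Big).
\]
At a fixed time $s\in A$, the left side has an atom in every $U_i$ unless $c$ lies in a finite union of hyperplanes. By Fubini's theorem, for some $c$ it has $N+1$ atoms at almost every $s\in A$. This is a contradiction.

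In particular $f_y=\sum_{z\in S_y}\mu_z(s)\delta_z$, and
\begin{equation}
 \widehat\varphi\,\G_1(x,y,\cdot)=\sum_{z\in S_y}\widehat\mu_z\,\G_2(x,z,\cdot)\quad\text{in }\mathcal D'(\R),\qquad x\in\overline E .
 \label{eq:finite}
\end{equation}

\medskip\noindent\textit{Step 2: $S_y=\{y\}$.}
Suppose that $y\notin S_y$. The functions $|x-z|^{-1}$, $z\in S_y\cup\{y\}$, are linearly independent on $E$. By \eqref{eq:low}, there are points $x_i\in E$ and smooth functions $\gamma_i(k)$ near $k=0$ such that
\[
 \sum_i\gamma_i(k)\G_1(x_i,y,k)=1,\qquad \sum_i\gamma_i(k)\G_2(x_i,z,k)=0\quad(z\in S_y).
\]
Then \eqref{eq:finite} gives $\widehat\varphi(0)=0$, which is false. Thus $y\in S_y$ for all $y\in K$. For distinct $y_1,\dots,y_N$, Step~1 now implies $S_{y_1}\subset\{y_1,\dots,y_N\}$. A determining set is infinite, so we may vary $y_2,\dots,y_N$ and conclude that $S_{y_1}=\{y_1\}$.

\medskip\noindent\textit{Step 3: conclusion.}
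For small $k$, the functions $\widehat\varphi$ and $\G_2|_{\Gamma\times D}$ have no zeros, so \eqref{eq:finite} reduces to \eqref{eq:filter}. Proposition~\ref{prop:thin} gives $n_1=n_2$. Lemma~\ref{lem:inj}, applied to $F_1-F_2$ on the union of the two routes, gives $F_1=F_2$.
\end{proof}

When successive passes are recorded separately, the source never has to slow down.

\begin{corollary}\label{cor:passes}
Let $a:[0,T_0]\to D$ be an injective Lipschitz curve with determining image, and let the bounded signals $\lambda^{(m)}$ span a dense subspace of $L^2(0,T_0)$. Suppose that each $\lambda^{(m)}\delta_a$ has the same boundary data in the medium $n_1$ as some non-retracing source of finite duration has in the medium $n_2$. Then $n_1=n_2$, and the sources coincide.
\end{corollary}

\begin{proof}
The sources coincide by Theorem~\ref{thm:source}. Hence $s\mapsto e^{iks}(\G_1-\G_2)(x,a(s),k)$ is orthogonal to every $\lambda^{(m)}$ when $x\in\Gamma$. So \eqref{eq:filter} holds with $h=1$.
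\end{proof}

\begin{remark}
The function $\widehat u(\cdot,k)$ is real analytic near $\Gamma$. If $\Gamma$ is connected and real analytic, for instance a sphere, any nonempty open patch of $\Gamma$ can therefore replace $\Gamma$ in the results of this section.
\end{remark}

\section{Unknown medium: four-point measurements}\label{sec:four}

We now show that four scalar functions of time can determine a three-dimensional sound speed. In this section the media are smooth. Let $d$ be the distance of the metric $n\dd x^2$. For receivers $x_1,\dots,x_4$ put $\tau_i=d(x_i,\cdot)$ and
\[
 \mathbf d=(\tau_1-\tau_4,\ \tau_2-\tau_4,\ \tau_3-\tau_4).
\]
A point $y$ is \emph{regular} if it is neither a receiver nor a cut point of one, and the matrix with rows $(\nabla\tau_i(y)^T,1)$ is invertible. This is the matrix in the rank condition of \cite{QXZ}. The regular points form an open set $\Reg$ on which $\mathbf d$ is a local diffeomorphism. We assume the following.
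\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The receivers are not coplanar, and $D$ lies in the open ball bounded by the sphere through them.
\item The sources $F_j=\lambda_j\delta_{a_j}$ have one component, and for some $\theta\in(0,1)$,
\[
 \lambda_j\geq0,\qquad d_j(a_j(t),a_j(s))\leq(1-\theta)|t-s| .
\]
\end{enumerate}

\begin{theorem}\label{thm:four}
Let $n_1,n_2$ be smooth media and assume \textup{(i)} and \textup{(ii)}. Suppose that $F_1$ explores an open set $O\subset D$, and that
\[
 u_1(x_i,\cdot)=u_2(x_i,\cdot),\qquad i=1,\dots,4 .
\]
Then $n_1=n_2$ on $O\cap\Reg_1$. For every $n_1$ and almost every position of the receivers, $\Reg_1$ has full measure, and then
\[
 n_1=n_2\quad\text{on }O .
\]
\end{theorem}

The exceptional receiver positions depend only on $n_1$. Recovery of the source is added in Corollary~\ref{cor:joint}. The proof of the theorem uses three lemmas. The first shows that the limiting competitor of Lemma~\ref{lem:limit} has a starting time.

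By Lemma~\ref{lem:first}(a), a nonzero source $\mu\delta_b$ that satisfies (ii) and has $s_0=\inf\supp\mu>-\infty$ obeys
\begin{equation}
 \lim_{p\to\infty}-\frac1p\log\int\mu(s)e^{-ps}\G(x,b(s),ip)\dd s=s_0+d(x,b(s_0)),\qquad x\notin D.
 \label{eq:onset}
\end{equation}
Here we used that $s+d(x,b(s))$ is increasing.

\begin{lemma}\label{lem:causal}
Let $\varphi\geq0$ be bounded and compactly supported, with $\inf\supp\varphi=0$. Let the eternal source $\mu\delta_b$ satisfy \textup{(ii)} in the medium $n_2$. Suppose that $\Lambda_2(\mu\delta_b)(x)=\Lambda_1(\varphi\delta_y)(x)$ at a point $x\notin D$. Then $s_0=\inf\supp\mu$ is finite, the two waveforms at $x$ coincide, and
\[
 s_0+d_2(x,b(s_0))=d_1(x,y).
\]
\end{lemma}

\begin{proof}
Put $Z_\pm(k)=\int_{\pm s>0}\mu(s)e^{iks}\G_2(x,b(s),k)\dd s$. The function $Z_+$ is holomorphic above the real axis. By Lemma~\ref{lem:green}, $Z_-$ is holomorphic in a region just below it. By hypothesis, $Z_-$ and $\widehat\varphi\,\G_1(x,y,\cdot)-Z_+$ have the same distributional boundary value. They therefore glue to a holomorphic function $Z$ near the closed upper half-plane \cite[Section 3.1]{Hor}.

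We adapt Landau's argument for Laplace transforms of positive measures. Let $p_*\geq0$ be the supremum of those $p$ for which $\int_0^\infty\mu(-s)e^{ps}\dd s<\infty$, and suppose that $p_*<\infty$. For real $p$ slightly less than $p_*$,
\[
 Z(ip)=\int_0^\infty\mu(-s)e^{ps}\G_2(x,b(-s),ip)\dd s,\qquad \G_2(x,\cdot,ip)\geq c>0\ \text{ on }D .
\]
The $m$th Taylor coefficients in $p$ of $Z(ip)$ and of $\G_2(x,z,ip)$ are bounded by $CR^m$. The constants $c,C,R$ are uniform for $z\in D$ and $p$ near $p_*$. Set $M_m=\int_0^\infty\mu(-s)e^{ps}s^m\dd s/m!$. Leibniz's rule gives
\[
 cM_m\leq CR^m+C\sum_{l<m}R^{m-l}M_l .
\]
By induction, $M_m\leq(C/c)R_1^m$ with $R_1=R(1+C/c)$. Hence $\int_0^\infty\mu(-s)e^{(p+\eta)s}\dd s=\sum_mM_m\eta^m$ is finite for $0<\eta<1/R_1$. For $p$ close to $p_*$ this contradicts the definition of $p_*$.

Thus $p_*=\infty$, and $Z_++Z_-=\widehat\varphi\,\G_1(x,y,\cdot)$ for $\im k>0$, with convergent integrals. At $k=ip$ the right side stays bounded as $p\to\infty$. By Lemma~\ref{lem:first}(a) and $\mu\geq0$, we must have $s+d_2(x,b(s))\geq0$ on $\supp\mu$. Since $\mu\neq0$, $s_0$ is finite. The waveforms have equal transforms, and \eqref{eq:onset} gives the last assertion.
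\end{proof}

The second lemma provides an on-off signal in which every nontrivial Doppler distortion can be detected.

\begin{lemma}\label{lem:rigid}
There is a measurable set $\Sigma\subset(0,1)$, with $\inf\supp\one_\Sigma=0$, that has the following property. If $0<\beta\leq1$ and $\Psi:[0,\beta]\to[0,1]$ is increasing and bi-Lipschitz, with $\one_\Sigma\circ\Psi=\one_\Sigma$ a.e., then $\Psi(t)=t$.
\end{lemma}

\begin{proof}
Choose intervals $I_m=(\alpha_m,\alpha_m+\ell_m)\Subset(0,1)$ inductively so that $(\alpha_m)$ is dense and $\sum_{l>m}\ell_l\leq\ell_m/m$. Require also that any two of the $2m$ endpoints of $I_1,\dots,I_m$ are at least $m\ell_m$ apart, except for the pair bounding $I_m$. This is achieved by taking $\alpha_m$ different from all earlier endpoints and then $\ell_m$ small. The symmetric differences $\Sigma_m=I_1\triangle\cdots\triangle I_m$ converge in measure to a set $\Sigma$, and $|\Sigma\triangle\Sigma_m|\leq\ell_m/m$. For $m\geq2$, $\Sigma$ has positive measure within distance $\ell_m$ of $\alpha_m$. Hence $\inf\supp\one_\Sigma=0$.

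Let $L$ be a bi-Lipschitz constant of $\Psi$. Fix $t\in(0,\beta)$ and let $m\to\infty$ along a sequence with $\alpha_m\to t$. The step functions $\one_{\Sigma_m}\circ\Psi$ and $\one_{\Sigma_m}$ differ on a set of measure at most $(1+L)\ell_m/m$. The second jumps at both ends of $I_m$. For large $m$ the first must therefore jump at points $s_1<s_2$ within $\ell_m/3$ of these ends. Then $\Psi(s_1)<\Psi(s_2)$ are two of the $2m$ endpoints, at distance at most $2L\ell_m<m\ell_m$. So $\Psi(s_1)=\alpha_m$. In the limit, $\Psi(t)=t$.
\end{proof}

The third lemma is the main step. It matches the complete Green functions, including all later arrivals, while using only the structure of the first one.

\begin{lemma}\label{lem:pin}
Under the assumptions of Theorem~\ref{thm:four}, let $y\in O\cap\Reg_1$, and suppose that
\[
 Y=\{y'\in D:\mathbf d_2(y')=\mathbf d_1(y)\}\subset\Reg_2 .
\]
Then there is $y'\in Y$ such that, for $\im k\geq0$ and $1\leq i,l\leq4$,
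\begin{equation}
 \G_1(x_i,y,k)\,\G_2(x_l,y',k)=\G_1(x_l,y,k)\,\G_2(x_i,y',k).
 \label{eq:cross}
\end{equation}
\end{lemma}

\begin{proof}
The set $Y$ is compact and discrete, hence finite. For a small $\delta>0$ and positive numbers $B_m$, consider the signal
\[
 \varphi=\sum_{m=0}^MB_m\one_{S_m},\qquad S_m=\delta(m+\Sigma).
\]

\medskip\noindent\textit{Step 1: competitors.}
Apply Lemma~\ref{lem:limit} to a small multiple of $\varphi\delta_y$, rescale, and use Lemma~\ref{lem:causal}. We obtain a source $\mu\delta_b$ that satisfies (ii) and produces the same four waveforms in the medium $n_2$. Its starting time $s_0$ and position $y'=b(s_0)$ satisfy $s_0+\tau_{2i}(y')=\tau_{1i}(y)$ for all $i$. Hence $y'\in Y$. Translate its time so that $s_0=0$, and put
\[
 g_{1i}(t)=G_1(x_i,y,t+\tau_{1i}(y)),\qquad g_{2i}(t)=G_2(x_i,y',t+\tau_{2i}(y')).
\]
By Lemma~\ref{lem:first}(b), $\inf\supp g_{ji}=0$. Equality of the waveforms reads
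\begin{equation}
 (g_{1i}*\varphi)(t)=\int_0^\infty\mu(s)\,G_2\big(x_i,b(s),t+\tau_{2i}(y')-s\big)\dd s,\qquad i=1,\dots,4.
 \label{eq:match}
\end{equation}
Call any bounded source satisfying (ii) and \eqref{eq:match}, with $b(0)=y'\in Y$, a \emph{competitor}. Its emission at time $s$ first contributes to \eqref{eq:match} at
\[
 t=\rho_i(s):=s+\tau_{2i}(b(s))-\tau_{2i}(y'),\qquad \theta\leq\rho_i'\leq2 .
\]

We choose $\delta$, and then $B_0,B_1,\dots$ in turn, so that the following holds for each $m$.
\begin{quote}
$(\mathrm H_m)$\quad For every $M\geq m-1$ and all values of $B_m,\dots,B_M$, every competitor satisfies $b=y'$ on $[0,m\delta]$.
\end{quote}
The statement $(\mathrm H_0)$ is trivial. Assume $(\mathrm H_m)$ and let $M\geq m$.

\medskip\noindent\textit{Step 2: the influence of the past.}
The contributions of times before $m\delta$ to the two sides of \eqref{eq:match} differ by
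\[
 R_i=g_{1i}*(\varphi\one_{[0,m\delta]})-g_{2i}*(\mu\one_{[0,m\delta]}).
\]
This distribution vanishes for $t<m\delta$. By Titchmarsh's theorem, the infima of supports add under convolution \cite[Section 4.3]{Hor}. So $\mu\one_{[0,m\delta]}$ is uniquely determined by $y'$ and $B_0,\dots,B_{m-1}$. Consequently $R_i$ belongs to a finite set of distributions that does not depend on $M$, on $B_m,\dots,B_M$, or on the competitor. Let $R$ bound the $L^\infty(m\delta,(m+1)\delta)$ norms of those members of this set that are bounded functions on this interval. Put
\[
 B_m=1+R/\delta .
\]

\medskip\noindent\textit{Step 3: the next time window.}
Let $J_i=\{s>m\delta:\rho_i(s)<(m+1)\delta\}$. This interval has length at most $\delta/\theta$, so $d_2(b(s),y')\leq\delta/\theta$ on it. If $\delta$ is small, Lemma~\ref{lem:first}(b) describes all contributions of $s>m\delta$ to \eqref{eq:match} for $t<(m+1)\delta$. These contributions are bounded functions of $t$. Hence $R_i$ is bounded on this window, and $|R_i|\leq\delta B_m$ there. Evaluating at $t=\rho_i(s)$ gives
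\begin{equation}
 \frac{A_{2i}(b(s))}{\rho_i'(s)}\,\mu(s)+O\big(\delta\|\mu\|_{L^\infty(J_i)}\big)
 =B_mA_{1i}(y)\one_{S_m}(\rho_i(s))+O(\delta B_m)
 \label{eq:window}
\end{equation}
for almost every $s\in J_i$, where $A_{ji}>0$ are the first-arrival amplitudes. The implied constants and the two-sided bounds on $A_{ji}$ depend only on the media, the receivers, $y$, $Y$ and $\theta$. So $\delta$ can be fixed in advance, independently of $m$, small enough for the next two deductions.

First, \eqref{eq:window} gives $\|\mu\|_{L^\infty(J_i)}\leq CB_m$ by absorption. Second, it then gives $\mu(s)\geq cB_m$ when $\rho_i(s)\in S_m$, and $\mu(s)\leq C\delta B_m<cB_m$ otherwise. Thus $\one_{S_m}\circ\rho_i$ is independent of $i$ almost everywhere on $J=\bigcap_iJ_i$. Lemma~\ref{lem:rigid}, applied to $\rho_l\circ\rho_i^{-1}$ after rescaling, shows that $\rho_1=\dots=\rho_4$ on $J$.

This means that $b(s)\in Y$ for $s\in J$. As $Y$ is finite and $b$ is continuous, $b=y'$ on $J$. Then $\rho_i(s)=s$ on $J$, so $J=(m\delta,(m+1)\delta)$. This proves $(\mathrm H_{m+1})$.

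\medskip\noindent\textit{Step 4: the cross relation.}
For each $M$, $(\mathrm H_{M+1})$ and \eqref{eq:match} give $y'\in Y$ and $\mu$ with $g_{1i}*\varphi=g_{2i}*\mu$ for $t<(M+1)\delta$. Hence
\[
 (g_{1i}*g_{2l}-g_{1l}*g_{2i})*\varphi=0\qquad\text{for }t<(M+1)\delta .
\]
By Titchmarsh's theorem the bracket vanishes on the same interval. Some $y'$ occurs for infinitely many $M$, and for this $y'$ the bracket vanishes identically. Its Fourier--Laplace transform gives \eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The set $\mathbf d_2(D\setminus\Reg_2)$ is null in $\R^3$. Indeed, cut loci are null, $\mathbf d_2$ is Lipschitz, and Sard's theorem applies off the cut loci. Since $\mathbf d_1$ is a local diffeomorphism on $\Reg_1$, Lemma~\ref{lem:pin} applies to almost every $y\in O\cap\Reg_1$.

At $k=0$, \eqref{eq:cross} and \eqref{eq:low} show that $|x_i-y'|/|x_i-y|$ is independent of $i$. If $y'\neq y$, the four receivers then lie on a plane or an Apollonius sphere that separates $y$ from $y'$. This contradicts (i), so $y'=y$. By continuity, \eqref{eq:cross} holds with $y'=y$ throughout $O\cap\Reg_1$.

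For $p>0$ set $v_{ji}=\G_j(x_i,\cdot,ip)>0$. On $O\cap\Reg_1$ we have $v_{2i}=hv_{1i}$, with a smooth $h>0$ independent of $i$. The equations $\Delta v_{ji}=p^2n_jv_{ji}$ give
\begin{equation}
 2\nabla h\cdot\nabla\log v_{1i}+\big(\Delta h+p^2(n_1-n_2)h\big)=0,\qquad i=1,\dots,4 .
 \label{eq:ratio}
\end{equation}
By \eqref{eq:low} and elliptic regularity, $\nabla\log v_{1i}(y)\to(x_i-y)/|x_i-y|^2$ uniformly on $D$ as $p\to0$. Up to translation, these four vectors are the images of the receivers under an inversion centred at $y$. They are affinely independent, because $y$ is not on the sphere through the receivers. For small $p$, \eqref{eq:ratio} therefore forces $\nabla h=0$ on $O\cap\Reg_1$, and then $n_1=n_2$ there.

Finally, fix $y$. In normal polar coordinates at $y$, the map $x\mapsto\nabla_yd_1(x,y)$ is a submersion from the complement of $y$ and its cut locus into a sphere. Coplanar quadruples on a sphere form a null set, and the relation of being a cut point is symmetric. So $y$ is regular for almost every quadruple of receivers. By Fubini's theorem, $\Reg_1$ has full measure for almost every quadruple. In that case $n_1=n_2$ on $O$ by continuity.
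\end{proof}

We turn to the source. A finite set $X\subset\R^3\setminus D$ \emph{resolves} $D$ if every point of $D$ is regular for some four receivers in $X$, and the functions $d(x,\cdot)-d(x',\cdot)$, $x,x'\in X$, separate the points of $D$.

\begin{corollary}\label{cor:joint}
In the setting of Theorem~\ref{thm:four}, let $\Reg_1$ be dense in $O$, let $n_1=n_2$ outside $O$, and let $\lambda_1$ be bounded away from zero on bounded subintervals of $(0,\infty)$. Suppose that the waveforms agree on a set $X$ that resolves $D$ in the medium $n_1$. Then
\[
 n_1=n_2,\qquad a_1=a_2,\qquad \lambda_1=\lambda_2\ \text{ a.e.}
\]
Every smooth medium has a finite resolving set in any nonempty open subset of $\R^3\setminus D$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:four} gives $n_1=n_2$. We use an integrated form of the Volterra argument of \cite{QXZ}. Suppose that $s_0=\sup\{s:F_1=F_2\text{ for }t<s\}$ is finite. The parts of the two sources after $s_0$ have equal waveforms on $X$. By \eqref{eq:onset} and the separation property, both start at time $s_0$ at the point $y=a_1(s_0)$. Choose four receivers for which $y$ is regular, and put
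\[
 H_i(z,t)=A_i(z)+\int_{\tau_i(z)}^tV_i(z,t')\dd t'
\]
in the notation of Lemma~\ref{lem:first}(b). This function is $C^1$ and positive near $(y,\tau_i(y))$.

For $s$ slightly larger than $s_0$, define $t_i$ and $s_i$ by $t_i=s+\tau_i(a_2(s))=s_i+\tau_i(a_1(s_i))$. Integrating the waveforms up to time $t_i$ gives
\[
 \int_{s_0}^{s_i}\lambda_1(\sigma)H_i(a_1(\sigma),t_i-\sigma)\dd\sigma=\int_{s_0}^{s}\lambda_2(\sigma)H_i(a_2(\sigma),t_i-\sigma)\dd\sigma .
\]
Set $e=|a_1-a_2|$, $m(s)=\int_{s_0}^s(\lambda_2-\lambda_1)$ and $\eps(s)=e(s)^2+\int_{s_0}^s(e+|m|)$. By (ii), $|s_i-s|\leq Ce(s)$. We split the left integral at $s$, integrate the term containing $\lambda_2-\lambda_1$ by parts, and divide by $H_i(a_1(s),t_i-s)$. The result is
\[
 \int_s^{s_i}\lambda_1=m(s)+O(\eps(s)),\qquad i=1,\dots,4 .
\]
The lower bound on $\lambda_1$ gives $s_i-s_1=O(\eps)$, and so $s_1+\tau_i(a_1(s_1))=s+\tau_i(a_2(s))+O(\eps)$ for all $i$. The map $(z,s)\mapsto(s+\tau_i(z))_i$ is a local diffeomorphism at $(y,s_0)$. Therefore $|s_1-s|+|a_1(s_1)-a_2(s)|\leq C\eps$, and $e+|m|\leq C\eps$. Since $e(s_0)=0$, the term $e^2$ can be absorbed. Gronwall's inequality gives $e=m=0$ just after $s_0$, which contradicts the definition of $s_0$.

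Now let $U\subset\R^3\setminus D$ be open and nonempty. Each $y\in D$ is regular for almost every quadruple in $U$. By compactness, finitely many quadruples suffice for all of $D$, and they separate all sufficiently close pairs of points. Suppose that $d(\cdot,y)-d(\cdot,y')$ were constant on $U$ for some $y\ne y'$, say nonnegative. Comparing gradients shows that, for almost every $x\in U$, the minimizing geodesic from $x$ to $y$ passes through $y'$. All these $x$ would lie on the prolongation of the unique minimizing geodesic from $y$ to $y'$, which is impossible. By compactness, finitely many further receivers separate the remaining pairs.
\end{proof}

\begin{remark}
If $D$ lies in the interior of the tetrahedron $x_1x_2x_3x_4$ and $n_1=1$, the four receivers themselves resolve $D$. Indeed, the directions from $y\in D$ to the receivers contain $0$ in the interior of their convex hull, so $y$ is regular. If $|x_i-y|-|x_i-y'|$ is a nonnegative constant, then the whole tetrahedron is at least as close to $y'$ as to $y$, so $y=y'$. By \cite[Appendix B]{QXZ}, this persists for $n_1=1+\eps q_0$ with small $\eps$. For these media, four waveforms determine $(n,a,\lambda)$ under the assumptions of Corollary~\ref{cor:joint}. The competing medium need not be a small perturbation, and no endpoint of the trajectory is prescribed.
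\end{remark}

\section{Reconstruction formulas and open questions}\label{sec:rec}

Two steps of the proofs are explicit. In Theorem~\ref{thm:source}, the two coefficients in \eqref{eq:moments} are exterior Newtonian potentials of measures $\nu^0,\nu^1$ on the path. The source passes the point $y$ at the time
\[
 \vartheta(y)=\frac{\dd\nu^1}{\dd\nu^0}(y).
\]
In Theorem~\ref{thm:four}, a signal emitted at rest at $y$ yields the ratios $\varrho_i(y)=\G(x_i,y,ip)/\G(x_4,y,ip)$, in which the signal cancels. Their values at $p=0$ locate $y$. For small $p>0$, the elimination of \cite{BU} gives
\[
 n=p^{-2}\big(\nabla\cdot\xi+|\xi|^2\big),\qquad\text{where }\xi\text{ solves}\quad 2\nabla\varrho_i\cdot\xi=-\Delta\varrho_i,\quad i=1,2,3 .
\]

Our results concern uniqueness from recordings of unlimited length, and we prove no stability estimate. Theorem~\ref{thm:boundary} does not cover straight or planar routes, and Theorem~\ref{thm:four} does not cover intensities that change sign. We also do not decide whether a single source of finite duration determines every medium.

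\appendix
\section{The Green function}\label{app:green}

\begin{lemma}\label{lem:green}
Under \eqref{eq:medium}, $\G(x,y,k)-\Phi_k(x-y)$ is jointly continuous, and holomorphic in $k$, on $\R^3\times\R^3\times\mathcal U$, where $\mathcal U$ is a neighbourhood of $\{\im k\geq0\}$. The function $\G$ is symmetric in $x,y$, satisfies \eqref{eq:low} locally uniformly, and is positive for $k=ip$ with $p\geq0$. For real $k$, $\G(x,y,-k)=\overline{\G(x,y,k)}$. For $x,y$ in disjoint compact sets,
\begin{equation}
 |\G(x,y,k)|\leq C(1+|k|)^3(1+1/\im k),\qquad \im k>0 .
 \label{eq:poly}
\end{equation}
\end{lemma}

\begin{proof}
The operator $T_kf=k^2\Phi_k*(qf)$ is compact on $L^2(\Omega)$ and entire in $k$. The operator $I-T_k$ is injective for $\im k\geq0$. This is trivial at $k=0$. For real $k\ne0$ it follows from Rellich's lemma and unique continuation \cite[Chapter 7]{Kirsch}. For $\im k>0$ it holds because $-n^{-1}\Delta$ is self-adjoint and nonnegative on $L^2(n\dd x)$. So $(I-T_k)^{-1}$ is holomorphic near the closed upper half-plane.

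Write $\Phi_k^y=\Phi_k(\cdot-y)$, which depends continuously on $y$ in $L^2(\Omega)$. Then
\[
 \G(x,y,k)=\Phi_k(x-y)+k^2\int q\,\Phi_k^x\,(I-T_k)^{-1}\Phi_k^y\dd z .
\]
This formula gives the regularity, both symmetries and \eqref{eq:low}. Positivity follows from the maximum principle. For $\im k>0$ we have $(I-T_k)^{-1}=I+k^2(-\Delta-k^2n)^{-1}q$, and the spectral theorem bounds the $L^2$ norm of this resolvent by $C/(|k|\im k)$. This proves \eqref{eq:poly}.
\end{proof}

By \eqref{eq:poly}, both $\G(x,y,\cdot)$ and \eqref{eq:data} are transforms of tempered distributions supported in $t\geq0$.

\begin{lemma}\label{lem:first}
Let $n$ be smooth, let $x\notin D$, and put $\tau=d(x,\cdot)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item As $p\to\infty$, $-p^{-1}\log\G(x,z,ip)\to\tau(z)$ uniformly for $z\in D$.
\item We have $G(x,z,t)=0$ for $t<\tau(z)$. If $y\in D$ is not a cut point of $x$, there is $\delta_0>0$ such that
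\[
 G(x,z,t)=A(z)\delta(t-\tau(z))+\one_{\{t\geq\tau(z)\}}V(z,t)
\]
for $d(z,y)\leq\delta_0$ and $t<\tau(y)+\delta_0$. Here $\tau$ and $A>0$ are smooth, and $V$ is $C^1$ and bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf h(t,x,z)$ be the heat kernel of $n^{-1}\Delta$. Varadhan's theorem \cite{Var} states that $-4t\log\mathsf h(t,x,z)\to d(x,z)^2$ as $t\downarrow0$, uniformly on bounded sets. The kernel is bounded for $t$ away from zero. Part (a) follows from Laplace's method applied to $n(z)\G(x,z,ip)=\int_0^\infty e^{-p^2t}\mathsf h(t,x,z)\dd t$.

The first assertion of (b) is finite propagation. For the second, the minimizing geodesic from $y$ to $x$ is unique, and it has a neighbourhood that avoids the cut loci of all $z$ near $y$. There the Hadamard parametrix with pole $z$ exists to any order, depends smoothly on $z$, and has the stated form; see \cite[Chapter 2]{BGP} and \cite[Appendix B]{QXZ}. Multiply it by a spatial cutoff $\chi$ that equals one near the geodesic. For small $\delta_0$ and $d(z,y)\leq\delta_0$, uniqueness of the geodesic gives
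\[
 d(z,w)+d(w,x)>\tau(y)+2\delta_0\qquad\text{for }w\in\supp\nabla\chi .
\]
So the error caused by the cutoff does not reach $x$ in the time considered. If the order is high enough, the remaining error is corrected by a function that is jointly $C^1$ and vanishes for $t<\tau(z)$. It is absorbed in $V$.
\end{proof}

\section{Exploring sources are generic}\label{app:generic}

Let $\gamma:[0,1]^r\to D$ be a Lipschitz map with image $K$, for instance an arc or a solid body. Fix $L>0$, and let $I$ be $[0,1]$ or $[-1,1]$. Consider sources with $N$ components of the form $a_l=\gamma\circ\zeta_l$, with $\lambda_l$ taking values in $I$.

\begin{proposition}\label{prop:generic}
\textup{(a)} Let each $\zeta_l$ interpolate linearly between uniform random points of the cube, placed at the times $mL$. Divide each interval $[mL,(m+1)L)$ into a geometrically distributed number of equal parts, and give $\lambda_l$ a uniform random value in $I$ on each part. If all choices are independent, the source explores $K$ almost surely.

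\textup{(b)} Consider all $\zeta_l$ with Lipschitz constant at most $1/L$ and all continuous $\lambda_l$, with the topology of locally uniform convergence. The sources that explore $K$ form a residual set.
\end{proposition}

\begin{proof}
Take $\kappa=1$. Eternal sources with $N$ components and the given speed and intensity bounds form a compact metrizable space for the convergence \eqref{eq:explore}. Fix a countable base of this space. It suffices to treat one basic open set $\mathcal V$ that contains a target $(y_l,\varphi_l)_l$, and to show that arbitrarily late translates of the source lie in $\mathcal V$. Because of the uniform bounds, a translate lies in $\mathcal V$ once it is close enough to the target on a sufficiently long bounded window, uniformly for the trajectories and in $L^1$ for the intensities.

In (a), this event has the same positive probability at all large times $mL$, and well separated windows are independent. The second Borel--Cantelli lemma applies.

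In (b), for each $m$ the sources having a translate in $\mathcal V$ at some time $t>m$ form an open set. This set is dense, since a source may be kept unchanged on any bounded interval and steered to the target afterwards. Baire's theorem completes the proof.
\end{proof}

For $I=[0,1]$, $N=1$ and large $L$, the random source in (a) also satisfies condition (ii) of Section~\ref{sec:four} and, almost surely, the positivity assumption of Corollary~\ref{cor:joint}.

\end{document}
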